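\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\comp}{\mathbin{;}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eq}{\mathrm{Eq}}
\newcommand{\wh}{\widehat}

\begin{document}
\title{Homogeneous representability of relation algebras is not elementary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A representation of a relation algebra is \emph{homogeneous} if each of its finite partial isomorphisms extends to an automorphism. Hirsch and Hodkinson characterized the finite algebras with such a representation by first order conditions. We prove that no first order characterization exists in general, by constructing a countable, symmetric, integral algebra that has no homogeneous representation although one of its ultrapowers does. We go on to show that the class has no axiomatization in any logic $L_{\infty\lambda}$, and that its countable members form a complete analytic set.
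\end{abstract}

\section{Introduction}
A relation algebra is \emph{representable} if it is isomorphic to an algebra of binary relations. Tarski \cite{Tar55} proved that the representable algebras form a variety, and Monk \cite{Mon64} proved that finitely many axioms do not suffice to define it. When we ask for a representation of a special kind, even infinitely many axioms may not be enough. For instance, the algebras having a representation that preserves all existing joins do not form an elementary class \cite{HH97b}.

Another natural thing to ask of a representation is symmetry. An integral algebra is \emph{permutational} if it has a representation whose automorphism group is transitive on points (see \cite{McK70}). Andr\'eka, D\"untsch and N\'emeti \cite{ADN92} showed that this is a real restriction on a representable integral algebra. It is nevertheless an elementary one, as we recall in proposition \ref{P:basic}.

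A stronger requirement is \emph{homogeneity}, meaning that all finite partial isomorphisms of the representation extend to automorphisms. The usual representation of the point algebra on $(\mathbb{Q},<)$ is an example. Homogeneity is part of Hirsch's definition of a normal representation \cite{Hir96}, and it is what connects relation algebras with the model theoretic approach to constraint satisfaction \cite{Bod18,BJKKW26}.

Hirsch and Hodkinson \cite{HH97a} used games to characterize homogeneous representability, and they showed that for \emph{finite} algebras it can be expressed by first order formulas. Their work left open the question of whether the class of all relation algebras with a homogeneous representation is elementary. To our knowledge this has not been answered since. Later results, such as the decidability of having a normal representation \cite{Bod18}, also concern finite algebras.

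We answer the question in the negative (theorem \ref{T:main}). Our counterexample is countable, symmetric and integral, and in each of its representations there is a partial isomorphism with just two points in its domain that does not extend to an automorphism. For integral algebras two is the least possible number. The construction encodes an arbitrary graph homomorphism problem, and this lets us rule out infinitary axiomatizations as well (theorems \ref{T:infinitary} and \ref{T:analytic}).

The idea is to attach names to the edges of a representation. If the algebra can read all the names, we can arrange that the only partial isomorphisms are restrictions of translations of a group. However, some edges also carry a colour, and each element of the algebra reads the names for only finitely many colours. When a certain graph homomorphism does not exist, every representation has edges whose colour is `at infinity'. The names of these edges cannot be read, and a parity argument shows that homogeneity fails. In an ultrapower the missing homomorphism appears.

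Several ingredients are adapted from earlier work. Our networks are a variant of the rainbow construction \cite{HH97b,HH02}. The parity argument comes from Cai, F\"urer and Immerman \cite{CFI92} (see also \cite{GS96}). The recovery of one structure from three coordinate axes follows a standard argument for diagonal-free cylindric algebras \cite{Joh69}. Passing to an ultrapower to gain a missing representation was used for complete representations of relation algebras in \cite{HH97b}, and for representations of posets in \cite{Egr17}.

Section \ref{S:basic} fixes definitions. We build our algebra $\cA$ in section \ref{S:build} and establish its basic properties in section \ref{S:props}. Sections \ref{S:not} and \ref{S:ultra} deal with $\cA$ and its ultrapowers respectively, and section \ref{S:inf} contains the infinitary results. Background on relation algebras and on ultraproducts can be found in \cite{HH02} and \cite{CK90}.

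\section{Homogeneous representations}\label{S:basic}
Our algebras have the Boolean operations, an identity $1'$, a converse operation, and a composition $\comp$. A relation algebra is \emph{symmetric} if every element is its own converse, and \emph{integral} if $1'$ is an atom. Graphs are non-empty, undirected and without loops. We write $G\to H$ if there is a graph homomorphism from $G$ to $H$, and $K_\kappa$ for the complete graph on $\kappa$ vertices.

\begin{definition}[Representation]
A \emph{representation} of $\cB$ is an embedding $\eta$ of $\cB$ into the algebra of all subrelations of an equivalence relation on some set $B$, called the \emph{base}. It is \emph{square} if $\eta(1)=B\times B$.
\end{definition}

An algebra with a representation is automatically a relation algebra, so we will never need to check the axioms directly.

\begin{definition}[$k$-homogeneous]
A \emph{partial isomorphism} of $\eta$ is a partial map $\theta\colon B\to B$ such that
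\[(x,y)\in\eta(P)\iff(\theta x,\theta y)\in\eta(P)\]
for all $P\in\cB$ and all $x,y$ in the domain of $\theta$. An \emph{automorphism} is a partial isomorphism that is a permutation of $B$. We say $\eta$ is \emph{$k$-homogeneous} if every partial isomorphism defined on at most $k$ points extends to an automorphism, and \emph{homogeneous} if this holds for all finite $k$.
\end{definition}

The following easy facts put our results in context.

\begin{proposition}\label{P:basic}
The class of algebras with a homogeneous representation is closed under ultraproducts, and so is the class with a $k$-homogeneous representation for each finite $k$. The integral algebras with a $1$-homogeneous representation form an elementary class.
\end{proposition}
\begin{proof}
An ultraproduct of representations is a representation of the ultraproduct of the algebras. By \L o\'s' theorem, almost every coordinate of one of its finite partial isomorphisms is a partial isomorphism. We extend these coordinates to automorphisms and take the ultraproduct.

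If $1'$ is an atom then $1$-homogeneity just says that the automorphism group is transitive. This survives restriction to a subalgebra, and a class closed under isomorphisms, subalgebras and ultraproducts has universal axioms.
\end{proof}

\section{Building $\cA$}\label{S:build}
We start with a finite algebra whose representations all have an asymmetry that the algebra cannot see.

\begin{lemma}\label{L:D}
There are finite sets $D_0\subseteq D$, a subalgebra $\cD$ of the algebra of all binary relations on $D$, and a permutation $\pi$ of $D_0$, with the following properties:
\begin{enumerate}
\item[D1:] Both $\pi$ and the identity relation on $D_0$ are atoms of $\cD$.
\item[D2:] If $\eta$ is a square representation of $\cD$ and $(m,m')\in\eta(\pi)$, then no automorphism of $\eta$ takes $m$ to $m'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the graph on $\{0,1,2,3,4\}$ with edges $01,02,13,14,23,24,34$. Vertex $0$ has degree two and the others have degree three. Let $D_0$ be the group of all functions $\{01,02\}\to\mathbb{Z}_2$. For $v\neq0$ let $D_v$ be the group of functions from the edges at $v$ to $\mathbb{Z}_2$ whose values sum to zero. In each $D_v$ the values on any two edges can be chosen freely. Let $D$ be the disjoint union of the $D_v$, and partition $D\times D$ into the following relations:
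\begin{itemize}
\item the translations $\{(d,d+a):d\in D_v\}$, for $a\in D_v$;
\item $\rho_{vw}^\epsilon=\{(d,e)\in D_v\times D_w:d(vw)+e(vw)=\epsilon\}$, for adjacent $v,w$ and $\epsilon\in\mathbb{Z}_2$;
\item $D_v\times D_w$, for distinct non-adjacent $v,w$.
\end{itemize}
The list is closed under converse. A non-empty composite of a listed relation with a translation is again listed. For distinct $u,v,w$, a composite going from $D_v$ to $D_w$ and back is a union of translations, and a composite going from $D_v$ through $D_w$ to $D_u$ is $D_v\times D_u$. So these relations are the atoms of a subalgebra $\cD$. Let $\pi$ be translation by the element $a\in D_0$ with $a(01)=1$ and $a(02)=0$. Then D1 holds.

In a square representation the base splits into five parts, with $D_v$ acting regularly on the $v$th part. An automorphism commutes with these actions, so it acts on the $v$th part as translation by some $a_v\in D_v$. As it preserves $\rho_{vw}^0$, we have $a_v(vw)=a_w(vw)$ for every edge $vw$. The sum of all the values of all the $a_v$ is therefore zero. The values of $a_v$ sum to zero for each $v\neq 0$, so $a_0(01)=a_0(02)$. This gives D2.
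\end{proof}

Now let $G$ and $H$ be graphs. We take the sets $G$, $H$ and $\{0,1,2\}$ to be pairwise disjoint.

\begin{definition}[Network]\label{D:network}
A \emph{network} is a set of \emph{nodes}, each having one of the five \emph{sorts} $\mathsf{X},\mathsf{Y},\mathsf{T},\mathsf{Z},\mathsf{W}$. When discussing networks we use the letters $x,y,t,z,w$ for nodes of the corresponding sorts. Each node of sort $\mathsf{W}$ has a \emph{colour} in $H$. Each unordered pair of distinct nodes $p,q$ has a \emph{label} $pq$, where
\begin{gather*}
xy\in\{0,1\}\cup G,\qquad xz\in\{0\}\cup G,\qquad tz\in\{0,1\}\cup H,\\
zz'\in\{0,1,2\},\qquad xt,\,yt,\,yz,\,wt,\,wz\in\{0,1\},
\end{gather*}
and all other labels are $0$. Triples of distinct nodes must obey these rules:
\begin{enumerate}
\item[R1:] If $yt=yz=1$ then $tz\neq0$.
\item[R2:] If $xt=1$ and $xz\in G$ then $tz\neq1$.
\item[R3:] If $yz=yz'=1$ then $zz'\neq0$.
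\item[R4:] If $xz$ and $xz'$ are adjacent vertices of $G$ then $zz'\neq1$.
\item[R5:] If $tz,tz'\in H$ and $zz'=2$ then $tz$ and $tz'$ are adjacent in $H$.
\item[R6:] If $xt=yt=1$ then $xy\neq0$.
\item[R7:] If $xy,xz\in G$ and $yz=1$ then $xy=xz$.
\item[R8:] If $wt=wz=1$ and $tz\in H$ then $tz$ is the colour of $w$.
\end{enumerate}
An \emph{embedding} of networks is an injection preserving sorts, colours and labels.
\end{definition}

Let $\Omega$ be a non-empty set, whose members we call \emph{names}, and let $\circ$ be a new symbol. The letters $i,j,k$, when used as indices, range over $\{0,1,2\}$.

\begin{definition}[Type]
A \emph{triple over} a network $N$ is a triple $a=(a_0,a_1,a_2)$ in which each $a_i$ is either $\circ$ or some $(p_i,d_i,\nu_i)\in N\times D\times\Omega$. The \emph{type} of $a$ consists of the following data:
\begin{itemize}
\item the \emph{support} $\{i:a_i\neq\circ\}$;
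\item for each $i$ in the support, the name $\nu_i$, the sort of $p_i$, and the colour of $p_i$ if it has one;
\item for all $i,j$ in the support (possibly equal), the label $p_ip_j$ if $p_i\neq p_j$, and the atom of $\cD$ containing $(d_i,d_j)$ if $p_i=p_j$.
\end{itemize}
We write $S(G,H,\Omega)$ for the set of all types of triples over networks. Two types \emph{agree on} $I\subseteq\{0,1,2\}$ if their supports have the same intersection with $I$ and their data for indices in $I$ coincide. They \emph{agree off $i$} if they agree on $\{0,1,2\}\setminus\{i\}$. For $i\in\supp(s)$ we write $s[i/\nu]$ for the result of changing the $i$th name of $s$ to $\nu$. This is always a type.
\end{definition}

\begin{definition}[$\cC(G,H,\Omega)$]\label{D:C}
Given types $s,s',s''$, let $J$ be the set of indices lying in exactly two of their supports. We call $(s,s',s'')$ \emph{consistent} if no index lies in exactly one of the supports, and there is a type $s^*$ that agrees with $s$ on $J\cap\supp(s)$, with $s'$ on $J\cap\supp(s')$, and with $s''$ on $J\cap\supp(s'')$.

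The algebra $\cC(G,H,\Omega)$ is the Boolean algebra of all subsets of $S(G,H,\Omega)$, with the following additional structure. Converse is the identity map, $1'$ contains just the type with empty support, and
\[P\comp Q=\{s'':(s,s',s'')\text{ is consistent for some }s\in P\text{ and }s'\in Q\}.\]
\end{definition}

By a \emph{condition} on a pair $\big((p,d,\nu),(q,e,\mu)\big)$ we mean a finite Boolean combination of statements of the following kinds:
\begin{itemize}
\item $p$ has a specified sort;
\item $p$ has a specified colour;
\item $p\neq q$ and $pq$ is a specified label;
\item $p=q$ and $(d,e)$ is in a specified atom of $\cD$.
\end{itemize}
Conditions do not mention names. Given a condition $R$ and indices $i,j$ (possibly equal), we let $R_{ij}$ be the set of types of triples $a$ such that $a_i,a_j\neq\circ$ and $(a_i,a_j)$ satisfies $R$.

\begin{definition}[$\cA(G,H,\lambda)$]\label{D:A}
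Let $\lambda$ be an infinite cardinal and let $\Omega$ be the set of finite subsets of $\lambda$. Then $\cA(G,H,\lambda)$ is the subalgebra of $\cC(G,H,\Omega)$ generated by the sets $R_{ij}$ together with the following sets, for all $i$, all $\xi\in\lambda$ and all $h\in H$:
\begin{gather*}
\{s:i\in\supp(s),\ \xi\in\nu_i,\text{ and $p_i$ is not of sort }\mathsf{W}\},\\
\{s:i\in\supp(s),\ \xi\in\nu_i,\text{ and $p_i$ has colour }h\}.
\end{gather*}
\end{definition}

Our counterexample is the countable algebra
\[\cA=\cA\Big(K_\omega,\ \bigsqcup_{1\leq n<\omega}K_n,\ \omega\Big).\]
We keep $G$, $H$ and $\lambda$ arbitrary in the arguments below, since other values are needed in section \ref{S:inf}.

\section{Some properties of $\cA$}\label{S:props}
Define
\[O_i=\{s:i\notin\supp(s)\},\qquad E_i=\bigcap_{j\neq i}O_j,\]
and let $C_iP$ be the set of types that agree off $i$ with a member of $P$. The complement of $O_i$ is $R_{ii}$ for a tautologous condition $R$, so $O_i$ and $E_i$ are in $\cA(G,H,\lambda)$.

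\begin{lemma}\label{L:cyl}
For every set $P$ of types we have $P\comp E_i=C_iP$.
\end{lemma}
\begin{proof}
Let $(s,s',s'')$ be consistent with $\supp(s')\subseteq\{i\}$. An index $j\neq i$ is in both or neither of $\supp(s)$ and $\supp(s'')$, and in the former case it is in $J$. Comparison with $s^*$ shows that $s$ and $s''$ agree off $i$.

Conversely, suppose $s$ and $s''$ agree off $i$. If neither support contains $i$, take $s^*=s$ and let $s'$ have empty support. Otherwise let $s^*$ be one of $s,s''$ whose support contains $i$, and let $s'$ be the type with support $\{i\}$ that agrees with $s^*$ on $\{i\}$. In both cases $s^*$ shows that $(s,s',s'')$ is consistent.
\end{proof}

\begin{lemma}\label{L:names}
For each $P\in\cA(G,H,\lambda)$ there are finite sets $L\subseteq\lambda$ and $F\subseteq H$ such that $s\in P\iff s[i/\nu]\in P$ whenever $i\in\supp(s)$ and either
\begin{enumerate}
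\item $\nu\cap L=\nu_i\cap L$, or
\item $p_i$ is of sort $\mathsf{W}$ and its colour is not in $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each generator has such a pair $(L,F)$, and enlarging $L$ and $F$ does no harm. It is therefore enough to show that the sets invariant under the name changes allowed by a fixed pair form a subalgebra. The changes are reversible, and only composition needs checking.

Let $P$ and $Q$ be invariant, let $(s,s',s'')$ be consistent with $s\in P$ and $s'\in Q$, and make an allowed change to the $i$th name of $s''$. If $i\notin J$ the triple remains consistent. If $i\in J$ then $i$ is in the support of exactly one of $s$ and $s'$, say $s$. Then $s$, $s^*$ and $s''$ have the same name, sort and colour at $i$. Making the same change to $s$ and $s^*$ restores consistency and keeps $s$ in $P$.
\end{proof}

\begin{definition}[$\kappa$-named]
Let $\kappa$ be an infinite cardinal. A subalgebra $\cB$ of $\cC(G,H,\Omega)$ is \emph{$\kappa$-named} if there is a field $\cN$ of subsets of $\Omega$ such that:
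\begin{enumerate}
\item[N1:] $|\cN|\leq\kappa$, and every non-empty member of $\cN$ has cardinality $\kappa$.
\item[N2:] $\{\nu:s[i/\nu]\in P\}\in\cN$ for all $P\in\cB$, all types $s$, and all $i\in\supp(s)$.
\item[N3:] If two types have different supports, or different names at some index, then some member of $\cB$ contains exactly one of them.
\end{enumerate}
\end{definition}

\begin{corollary}\label{C:named}
$\cA(G,H,\lambda)$ is $\lambda$-named.
\end{corollary}
\begin{proof}
Put a set of names in $\cN$ if there is a finite $L\subseteq\lambda$ such that membership of $\nu$ depends only on $\nu\cap L$. Then N1 is clear, and N2 follows from lemma \ref{L:names}. Types with different supports, sorts or colours are separated by a set $R_{ii}$. The remaining cases of N3 are covered by the generators displayed in definition \ref{D:A}.
\end{proof}

\begin{definition}[Rich]
A network $N$ is \emph{rich} if, for every network $N'$ with at most three nodes and every $r\in N'$, each embedding of $N'\setminus\{r\}$ into $N$ extends to an embedding of $N'$.
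\end{definition}

\begin{lemma}\label{L:rich}
If $G\to H$ then there is a rich network with at most $|G|+|H|+\omega$ nodes.
\end{lemma}
\begin{proof}
Fix a homomorphism $f\colon G\to H$. For nodes $x,y$ of a network put
\[T_{xy}=\{t:xt=yt=1\},\qquad Z_{xy}=\{z:xz\in G\text{ and }yz=1\}.\]
By R1 and R2, all labels between $T_{xy}$ and $Z_{xy}$ are in $H$. Call the network \emph{good} if the following hold for all $x$ and $y$:
\begin{enumerate}
\item[(a)] If $xy=1$ then $tz=f(xz)$ for all $t\in T_{xy}$ and $z\in Z_{xy}$.
\item[(b)] If $xy\in G$ then all labels between $T_{xy}$ and $Z_{xy}$ are equal.
\item[(c)] If $xy\neq0$, and $z,z'\in Z_{xy}$ with $zz'=2$, then $xz$ and $xz'$ are adjacent.
\end{enumerate}
Let $N$ be good, let $N_0\subseteq N$ have at most two nodes, and let $N_0\cup\{r\}$ be a network extending $N_0$, with $r\notin N$. We will choose the labels $ru$, for $u\in N\setminus N_0$, so that $N\cup\{r\}$ is a good network. This is enough, because the empty network is good and goodness is preserved by unions of chains, so we can meet all the extension requirements one at a time. The rules need only be checked for \emph{new} triangles, namely those containing $r$ and a node of $N\setminus N_0$.
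\begin{itemize}
\item Case 1: \emph{$r$ has sort $\mathsf{W}$}\\
Use the label $0$ throughout. Only R8 involves $r$, and its hypothesis fails in new triangles. Goodness is unaffected.

\item Case 2: \emph{$r$ has sort $\mathsf{X}$ or $\mathsf{Y}$}\\
Put $ru=0$ unless $\{r,u\}$ is a pair $\{x,y\}$. For such a pair we then have $T_{xy}\cup Z_{xy}\subseteq N_0$. Put $xy=0$ if $T_{xy}$ is empty, and $xy=1$ if $T_{xy}$ is non-empty and $Z_{xy}$ is empty. Otherwise $N_0=\{t,z\}$ with $t\in T_{xy}$ and $z\in Z_{xy}$, and we put $xy=xz$. These choices satisfy R6, R7 and (a)--(c) for this pair.

The hypotheses of the other rules fail in new triangles. If a pair $\{x,y\}$ consists of $r$ and a node of $N_0$, then $|T_{xy}\cup Z_{xy}|\leq1$, so (a)--(c) are trivial. Nothing changes for pairs inside $N$.

\item Case 3: \emph{$r$ has sort $\mathsf{T}$ or $\mathsf{Z}$}\\
Put $ru=0$ unless $\{r,u\}$ is a pair $\{t,z\}$ or $\{z,z'\}$. For such a pair, R1 and R3 can exclude the label $0$ only through some $y\in N_0$, while R2 and R4 can exclude the label $1$ only through some $x\in N_0$. If one of these two labels is not excluded we use it.

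Both are excluded exactly when $N_0=\{x,y\}$ and one of the following occurs.
\begin{itemize}
\item $r,u\in Z_{xy}$, and $xr$ is adjacent to $xu$. Here we put $ru=2$.
\item $\{r,u\}=\{t,z\}$ with $t\in T_{xy}$ and $z\in Z_{xy}$. Here $xy\neq0$, by R6 in $N$ or in $N_0\cup\{r\}$. If $xy=1$ we put $tz=f(xz)$. If $xy\in G$ we put $tz=h_0$, where $h_0$ is the common label given by (b) in $N$, or a fixed vertex of $H$ if $N$ has no labels between $T_{xy}$ and $Z_{xy}$.
\end{itemize}
Now R1--R4 hold by construction. So do (a)--(c), because $r$ can be in $T_{xy}\cup Z_{xy}$ only if $N_0=\{x,y\}$. The hypotheses of R6 and R7 fail in new triangles. So does that of R8, since $wr=1$ implies $w\in N_0$, and then all the labels we chose are $0$ or $1$.

Finally, suppose a new triangle $t,z,z'$ satisfies the hypothesis of R5. One of our chosen labels is then neither $0$ nor $1$, so $N_0=\{x,y\}$. Hence we chose both labels at $r$ in this triangle, and it follows that $t\in T_{xy}$ and $z,z'\in Z_{xy}$. By R6 and (c), $xz$ and $xz'$ are adjacent. In particular they are distinct, so $xy\notin G$ by R7. Thus $xy=1$, and $tz=f(xz)$ is adjacent to $tz'=f(xz')$ by (a).\qedhere
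\end{itemize}
\end{proof}

\begin{lemma}\label{L:lift}
Let $b$ be a triple over a rich network $N$, and let $s$ be a type agreeing with the type of $b$ on $I$. Then there is a triple over $N$ of type $s$ that has the same entries as $b$ at all indices in $I$.
\end{lemma}
\begin{proof}
It is enough to show that for $i\notin I$ we can change $b_i$ to get agreement on $I\cup\{i\}$. This is trivial if $i\notin\supp(s)$, and we may discard from $I$ any index outside $\supp(s)$. Let $s$ be the type of a triple with entries $(p_j,d_j,\nu_j)$, and write $b_j=(q_j,e_j,\nu_j)$ for $j\in I$.

If $p_i\neq p_j$ for all $j\in I$, we use richness to extend the embedding $p_j\mapsto q_j$ by $p_i\mapsto q$, and we set $b_i=(q,d_i,\nu_i)$. Otherwise let $j$ and $k$ (possibly equal) list the indices in $I$ with node $p_i$. Let $\rho$ and $\rho'$ be the atoms of $\cD$ containing $(d_j,d_i)$ and $(d_i,d_k)$. The pair $(e_j,e_k)$ is in the same atom as $(d_j,d_k)$, and so is in $\rho\comp\rho'$. Choose $e$ with $(e_j,e)\in\rho$ and $(e,e_k)\in\rho'$, and set $b_i=(q_j,e,\nu_i)$.
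\end{proof}

\section{$\cA$ has no homogeneous representation}\label{S:not}
\begin{proposition}\label{P:not}
If $\cA(G,H,\lambda)$ has a $2$-homogeneous representation then $G\to H$.
\end{proposition}
\begin{proof}
Let $\eta$ be such a representation. Fix a point $o$ of the base, and let $B$ be its $\eta(1)$-class. For each element $P$ of the algebra put
\[\wh P=\{b\in B:(o,b)\in\eta(P)\}.\]
The map $P\mapsto\wh P$ is a Boolean homomorphism. We divide the argument into five claims.
\begin{enumerate}
\item ``$B$ is a product $B_0\times B_1\times B_2$, and $\wh{C_iP}$ consists of the points that differ from a point of $\wh P$ at most in coordinate $i$''\\
We have $1'\subseteq O_i$ and $O_i\comp O_i\subseteq O_i$, so $\eta(O_i)$ is an equivalence relation. Let $B_i$ be the set of its classes in $B$. The natural map $B\to B_0\times B_1\times B_2$ is injective, since $O_0\cap O_1\cap O_2=1'$. Two points are related by $\eta(E_i)$ exactly when they differ at most in coordinate $i$. By lemma \ref{L:cyl} we have $O_i\comp E_i=1$, so any one coordinate of a point can be changed arbitrarily while the others are kept. The map is therefore surjective. The description of $\wh{C_iP}$ is also given by lemma \ref{L:cyl}.

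If $P\neq\emptyset$ then $C_0C_1C_2P=1$, so $\wh P\neq\emptyset$. We write $o=(\circ,\circ,\circ)$. We call the sets $B_i\setminus\{\circ\}$ the \emph{axes}, and we regard them as disjoint.

\item ``There is a partition $M$ of the union of the axes into classes $[b]$, each meeting every axis, and for each condition $R$ there is a relation $R^M$ on $M$, such that
\begin{equation}\label{E:M}
(b_0,b_1,b_2)\in\wh{R_{ij}}\iff R^M([b_i],[b_j])
\end{equation}
whenever $b_i,b_j\neq\circ$''\\
If $k\notin\{i,j\}$ then $C_kR_{ij}=R_{ij}$. So the left side of \eqref{E:M} depends only on $b_i$ and $b_j$, and we write it as $R_{ij}(b_i,b_j)$. Let $\eq$ be the condition `$p=q$ and $d=e$'. For $i\neq j$, call $b_i$ and $b_j$ \emph{partners} if $\eq_{ij}(b_i,b_j)$. This is symmetric. For distinct $i,j,k$ the following equations between sets of types are immediate:
\begin{align*}
C_j\eq_{ij}&=-O_i, & \eq_{ik}\cap R_{ij}&=\eq_{ik}\cap R_{kj},\\
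\eq_{ij}\cap R_{ij}&=\eq_{ij}\cap R_{ii}, & \eq_{jk}\cap R_{ij}&=\eq_{jk}\cap R_{ik}.
\end{align*}
So every element of an axis has a partner on each other axis. Taking $R=\eq$, we see that two partners of one element are partners of each other, provided they lie on different axes. Let $M$ be the set of connected components of the partner relation.

Any two elements of a component that lie on different axes are partners. To see this, extend one of them to mutual partners $b_0,b_1,b_2$. Consider the property of being a partner of both those members of $\{b_0,b_1,b_2\}$ that lie on other axes. Suppose $c$ on axis $i$ has this property, and $c'$ on axis $j$ is a partner of $c$. Then $c'$ is a partner of $b_k$ (through $c$), and hence of $b_i$ (through $b_k$). So the property spreads to the whole component.

It follows that, for $i\neq j$, the truth value of $R_{ij}(b,b')$ is unchanged if we replace either argument by any member of its class on the unused axis, adjusting the index accordingly. Such moves take the indices round the cycle $01,21,20,10,12,02,01$, replacing the two arguments alternately. The truth value thus depends only on $[b]$ and $[b']$, and this defines $R^M$. The equation involving $R_{ii}$ gives \eqref{E:M} for $i=j$. Note that $\eq^M$ is equality.

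\item ``Properties of types transfer to $M$''\\
Let $\psi(v_0,v_1,v_2)$ be a quantifier-free formula built from conditions, and let $\|\psi\|$ be the set of types with full support that satisfy it. This set is in the algebra. By \eqref{E:M}, if no $b_i$ is $\circ$ then $(b_0,b_1,b_2)\in\wh{\|\psi\|}$ exactly when $M\models\psi([b_0],[b_1],[b_2])$. Every triple of elements of $M$ arises in this way, so by the first claim:
\begin{enumerate}
\item[T1:] $\psi$ is satisfiable in $M$ if and only if $\|\psi\|\neq\emptyset$.
\item[T2:] If $\|\chi\|\subseteq C_2\|\psi\|$ then $\chi\to\exists v_2\,\psi$ is valid in $M$.
\end{enumerate}
In particular, the condition `$p=q$' defines an equivalence relation $\sim$ on $M$, and the conditions specifying sorts and colours are constant on its classes. On each class, the conditions `$p=q$ and $(d,e)\in\rho$', for $\rho\in\cD$, give a square representation of $\cD$. Here T2 supplies the witnesses for compositions, T1 gives the other preservation properties, and injectivity holds because $\cD$ is simple.

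\item ``Every element of $M$ of sort $\mathsf{W}$ has some colour $h\in H$''\\
Suppose not. In the $\sim$-class of a counterexample choose $m,m'$ related by $\pi$. Choose $b\in m$ and $b'\in m'$ on axis $0$, and $c\in m$ on axis $1$.

Let $P$ be any element of the algebra, and take $F$ from lemma \ref{L:names}. Let $Q$ be the set of types with support $\{0\}$ in which $d_0\in D_0$ and $p_0$ has sort $\mathsf{W}$ and colour outside $F$. Let $Q'$ be the set of types with support $\{0,1\}$ in which $p_0=p_1$. Both sets are in the algebra, and
\begin{equation}\label{E:walk}
Q\cap C_1\Big(Q'\cap C_0\big(Q'\cap C_1(P\cap Q)\big)\Big)\subseteq P.
\end{equation}
Indeed, a type on the left has the same colour as some type in $P\cap Q$. By D1 these two types differ at most in their names, so lemma \ref{L:names} applies.

By \eqref{E:M}, the points $(b,\circ,\circ)$ and $(b',\circ,\circ)$ are in $\wh Q$, and the points $(b,c,\circ)$ and $(b',c,\circ)$ are in $\wh{Q'}$. Applying \eqref{E:walk} along the sequence
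\[(b,\circ,\circ),\quad(b,c,\circ),\quad(b',c,\circ),\quad(b',\circ,\circ),\]
we see that if its first point is in $\wh P$ then so is its last. The same goes for the complement of $P$. The algebra is symmetric and $1'$ is an atom, so the map fixing $o$ and sending $(b,\circ,\circ)$ to $(b',\circ,\circ)$ is a partial isomorphism.

Extend this map to an automorphism of $\eta$. The automorphism preserves $B$, each $\eta(O_i)$ and each $\wh P$. It therefore permutes each axis, and induces an automorphism of $M$ that takes $m$ to $m'$. Its restriction to the $\sim$-class of $m$ contradicts D2.

\item ``$G\to H$''\\
We work in $M$. By T1 there are $x,y$ of sorts $\mathsf{X},\mathsf{Y}$ with $xy=1$. By T2 there is $t$ of sort $\mathsf{T}$ with $xt=yt=1$, and for each $g\in G$ there is $z_g$ of sort $\mathsf{Z}$ with $xz_g=g$ and $yz_g=1$. By T1, R1 and R2, the pair $t,z_g$ has neither label $0$ nor label $1$.

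Any two-node network $\{t,z\}$ with $tz\notin\{0,1\}$ can be extended by a node $w$, of colour $tz$, with $wt=wz=1$. So by T2 there is $w_g\in M$ of sort $\mathsf{W}$ with $w_gt=w_gz_g=1$. By the previous claim $w_g$ has a colour $f(g)\in H$, and then $tz_g=f(g)$ by T1 and R8.

Let $g$ and $g'$ be adjacent. We use T1 repeatedly. Since $g\neq g'$ we have $z_g\not\sim z_{g'}$. By R3 and R4 we get $z_gz_{g'}=2$. So $f(g)$ and $f(g')$ are adjacent by R5, and $f$ is a homomorphism.\qedhere
\end{enumerate}
\end{proof}

\begin{corollary}\label{C:not}
$\cA$ has no $2$-homogeneous representation.
\end{corollary}
\begin{proof}
A disjoint union of finite graphs has no infinite clique.
\end{proof}

\section{An ultrapower of $\cA$ with a homogeneous representation}\label{S:ultra}
Throughout this section $U$ is an arbitrary non-principal ultrafilter on $\omega$, and a superscript $U$ denotes the corresponding ultrapower. We state the main theorem first, and then supply the part of its proof that is still missing.

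\begin{theorem}\label{T:main}
$\cA$ is a countable, symmetric, integral, representable relation algebra. It has no $2$-homogeneous representation, but $\cA^U$ has a homogeneous representation. Hence the class of relation algebras with a homogeneous representation is not elementary, and neither is the class with a $k$-homogeneous representation for any finite $k\geq2$.
\end{theorem}
\begin{proof}
The second sentence combines corollaries \ref{C:not} and \ref{C:ultra}. Since $\cA$ embeds into $\cA^U$ it is a representable relation algebra, and it is countable, symmetric and integral by construction. By \L o\'s' theorem $\cA$ and $\cA^U$ satisfy the same sentences.
\end{proof}

\begin{proposition}\label{P:rep}
Let $\cB$ be a $\kappa$-named subalgebra of $\cC(G,H,\Omega)$, where $|G|,|H|\leq\kappa$. If $G\to H$ then $\cB$ has a homogeneous square representation.
\end{proposition}
\begin{proof}
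Let $\cN$ satisfy N1--N3. By lemma \ref{L:rich} there is a rich network $N$ with $|N|\leq\kappa$. Let $V$ be a vector space over $\mathbb{Z}_2$ of cardinality $\kappa$. We first construct a map $\phi\colon V\setminus\{0\}\to N\times D\times\Omega$ with the following properties:
\begin{enumerate}
\item[(a)] Distinct vectors receive distinct names.
\item[(b)] For all $v\neq0$, all $m,m'\in N\times D$, and all non-empty $X,X'\in\cN$, there is $u\notin\{0,v\}$ with $\phi(u)\in\{m\}\times X$ and $\phi(u+v)\in\{m'\}\times X'$.
\end{enumerate}
List the instances of (b), and the non-zero vectors, in order type $\kappa$. At stage $\alpha<\kappa$ fewer than $\kappa$ vectors and names have been used. So for the $\alpha$th instance we can choose $u\notin\{0,v\}$ such that $u$ and $u+v$ are both unused, and by N1 we can give them suitable values with distinct unused names. If the $\alpha$th vector still has no value, we give it any value with an unused name. This defines $\phi$.

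Put $\phi(0)=\circ$. For $\gamma\in V^3$ let $\tau(\gamma)$ be the type of $(\phi(\gamma_0),\phi(\gamma_1),\phi(\gamma_2))$, and for $P\in\cB$ define
\[\eta(P)=\{(\gamma,\gamma')\in V^3\times V^3:\tau(\gamma+\gamma')\in P\}.\]
Clearly $\eta$ preserves the Boolean operations, converse and identity. The first two claims below show that it preserves composition.
\begin{enumerate}
\item ``If $\delta+\epsilon=\gamma$ then $(\tau(\delta),\tau(\epsilon),\tau(\gamma))$ is consistent''\\
It is impossible for exactly one of $\delta_i,\epsilon_i,\gamma_i$ to be non-zero. If exactly two are non-zero then they are equal, and we let $\zeta_i$ be their common value. Put $\zeta_i=0$ at the other indices, and take $s^*=\tau(\zeta)$.

\item ``If $\tau(\gamma)\in P\comp Q$ then there is $\delta$ with $\tau(\delta)\in P$ and $\tau(\delta+\gamma)\in Q$''\\
Let $s''=\tau(\gamma)$ and $c_i=\phi(\gamma_i)$. Choose $s\in P$, $s'\in Q$, $J$ and $s^*$ as in definition \ref{D:C}. By lemma \ref{L:lift} there is a triple $c^*$ over $N$ of type $s^*$ that coincides with $c$ on $J\cap\supp(s'')$. By the same lemma there are triples $a$ and $b$ over $N$, of types $s$ and $s'$, that coincide with $c^*$ on $J\cap\supp(s)$ and $J\cap\supp(s')$ respectively. So for each $i$, either none of $a_i,b_i,c_i$ is $\circ$, or one is $\circ$ and the other two are equal.

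We now treat $i=0,1,2$ in turn. At step $i$ we choose $\delta_i$ and adjust the names in $a_i$ and $b_i$, so that $a_i=\phi(\delta_i)$ and $b_i=\phi(\delta_i+\gamma_i)$, while the types of $a$ and $b$ stay in $P$ and $Q$. If $a_i=\circ$ we take $\delta_i=0$, and if $b_i=\circ$ we take $\delta_i=\gamma_i$. No adjustment is needed in these cases.

Otherwise, let $X$ be the set of names that can be put in $a_i$ with the type of the current triple $a$ remaining in $P$. Define $X'$ in the same way from $b$ and $Q$. These sets are non-empty, and they are in $\cN$ by N2. If $\gamma_i\neq0$ then (b), with $v=\gamma_i$, provides $\delta_i$ and the new names. If $\gamma_i=0$ then $a_i=b_i$, so $X\cap X'$ is non-empty. In this case (b) provides $\delta_i$ such that $\phi(\delta_i)$ has its name in $X\cap X'$ and otherwise equals $a_i$. We use this name in both $a_i$ and $b_i$.

\item ``$\eta$ is injective''\\
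If $P\neq\emptyset$ then $1'\subseteq P\comp P$. The previous claim, with $\gamma=0$, shows that $\eta(P)\neq\emptyset$.

\item ``$\eta$ is homogeneous''\\
Let $\theta$ be a partial isomorphism with $\gamma$ and $\gamma'$ in its domain. By N3, the types $\tau(\gamma+\gamma')$ and $\tau(\theta\gamma+\theta\gamma')$ have the same support and the same names. So $\gamma+\gamma'=\theta\gamma+\theta\gamma'$ by (a). Thus $\theta$ is a restriction of a translation of $V^3$, and translations are automorphisms of $\eta$.\qedhere
\end{enumerate}
\end{proof}

\begin{corollary}\label{C:ultra}
Let $H$ be a countable graph with arbitrarily large finite cliques. Then $\cA(K_\omega,H,\omega)^U$ has a homogeneous representation.
\end{corollary}
\begin{proof}
Write $G=K_\omega$ and $\cB=\cA(G,H,\omega)$. A type is a list of bounded length, with entries from $G$, $H$, $\Omega$ and a fixed finite set. There are first order formulas, the same for all $G$, $H$ and $\Omega$, saying which lists are types and which triples of types are consistent. So we can identify $S(G,H,\Omega)^U$ with $S(G^U,H^U,\Omega^U)$. By \L o\'s' theorem, the map
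\[[P_n]\mapsto\big\{[s_n]:\{n:s_n\in P_n\}\in U\big\}\]
embeds $\cB^U$ into $\cC(G^U,H^U,\Omega^U)$.

Take $\cN$ from corollary \ref{C:named}, and regard $\cN^U$ as a field of subsets of $\Omega^U$. Properties N2 and N3 pass to the ultrapower by \L o\'s' theorem. We have $|\cN^U|\leq2^\omega$, and each non-empty member of $\cN^U$ is an ultraproduct of countably infinite sets, so has cardinality $2^\omega$. The image of $\cB^U$ is therefore $2^\omega$-named.

Both $G^U$ and $H^U$ have cardinality $2^\omega$. For each $n$ choose a clique of $H$ whose vertices $h_\sigma$ are indexed by the binary sequences $\sigma$ of length $n$. As $\alpha$ ranges over the infinite binary sequences, the elements $[h_{\alpha\restriction n}]$ form a clique of size $2^\omega$ in $H^U$. So $G^U\to H^U$, and proposition \ref{P:rep} applies.
\end{proof}

\section{Infinitary axiomatizations}\label{S:inf}
Putting together corollary \ref{C:named} and propositions \ref{P:not} and \ref{P:rep} gives an exact correspondence.

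\begin{theorem}\label{T:reduction}
Let $\lambda$ be an infinite cardinal, and let $G$ and $H$ be graphs with at most $\lambda$ vertices. Then the following are equivalent:
\begin{enumerate}
\item $G\to H$,
\item $\cA(G,H,\lambda)$ has a homogeneous representation,
\item $\cA(G,H,\lambda)$ has a $2$-homogeneous representation.
\end{enumerate}
\end{theorem}

By varying the graphs we can show that stronger logics do not help.

\begin{theorem}\label{T:infinitary}
For every infinite cardinal $\lambda$ there are two $L_{\infty\lambda}$-equivalent, symmetric, integral, representable relation algebras, one with a homogeneous representation and the other with no $2$-homogeneous representation.
\end{theorem}
\begin{proof}
Let $G$ and $H$ be copies of $K_\lambda$, and let $G'=K_{\lambda^+}$. Put $\cB=\cA(G,H,\lambda)$ and $\cB'=\cA(G',H,\lambda)$. Then $\cB$ has a homogeneous representation by theorem \ref{T:reduction}, and $\cB'$ has no $2$-homogeneous representation by proposition \ref{P:not}.

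Each element of $\cB$ is the value $\sigma(\bar g)$ of a term in the generators, where $\bar g$ lists the finitely many vertices of $G$ that these generators mention. The same holds for $\cB'$. An equation $\sigma(\bar g)=\sigma'(\bar g)$ translates into a first order statement about $\bar g$ in a disjoint union of two structures. One is the pure set $G$. The other is a structure on $H$, $\lambda$ and $\Omega$, with its elements as constants. Neither this second structure nor the translation changes when $G$ is replaced by $G'$. As $G$ and $G'$ are infinite, the truth of the equation depends only on which entries of $\bar g$ are equal.

So each partial injection $\theta$ from $G$ to $G'$ induces an isomorphism $\sigma(\bar g)\mapsto\sigma(\theta\bar g)$ between subalgebras of $\cB$ and $\cB'$. Consider those $\theta$ of size less than $\lambda$. Any set of fewer than $\lambda$ elements of either algebra involves fewer than $\lambda$ vertices, and $\theta$ can be extended to cover these while keeping its size below $\lambda$. By the back-and-forth criterion \cite{Dic75}, $\cB$ and $\cB'$ are $L_{\infty\lambda}$-equivalent. In particular $\cB'$ is a symmetric integral relation algebra, and it is representable by \cite{Tar55}.
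\end{proof}

Finally we restrict attention to countable algebras. The algebras with universe $\omega$ form a Polish space in the usual way. We use the fact that the trees on $\omega$ with an infinite branch form a complete analytic set \cite[section 27.A]{Kec95}.

\begin{theorem}\label{T:analytic}
The set of relation algebras with universe $\omega$ that have a homogeneous representation is complete analytic under Borel reductions. The same holds for $k$-homogeneous representations when $2\leq k<\omega$, and these statements remain true for symmetric integral algebras. In particular, no sentence of $L_{\omega_1\omega}$ defines any of these classes among the countable algebras.
\end{theorem}
\begin{proof}
Suppose a countable algebra has a homogeneous (or $k$-homogeneous) representation. Choose a countable subset of the base containing a pair from each non-zero element. Close it under witnesses for compositions, and under an extending automorphism and its inverse for each relevant finite partial isomorphism. After $\omega$ rounds we have a countable representation of the same kind. So the sets in question are analytic.

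Given a tree $T\subseteq\omega^{<\omega}$, form a graph on $\omega^{<\omega}$ by joining two distinct sequences when both are in $T$ and one extends the other. Let $H_T$ be the disjoint union of this graph with all the finite complete graphs. Then $K_\omega\to H_T$ if and only if $T$ has an infinite branch. The countably infinite algebra $\cA(K_\omega,H_T,\omega)$ embeds into its ultrapower, so by corollary \ref{C:ultra} it is a symmetric, integral, representable relation algebra. By theorem \ref{T:reduction} it has a homogeneous representation if $T$ has an infinite branch, and no $2$-homogeneous representation otherwise.

It remains to present this algebra on $\omega$ in a Borel way. The vertex set of $H_T$ does not depend on $T$. So all types are drawn from one countable set of lists, and we can fix one enumeration of the terms in the generators. By induction on terms, the statement that a given list belongs to the value of a given term is a Borel condition on $T$. Hence so is equality of the values of two terms. Numbering the elements of the algebra in order of first appearance gives the required Borel map.

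The last assertion holds because the models with universe $\omega$ of an $L_{\omega_1\omega}$ sentence form a Borel set.
\end{proof}

Figure \ref{F:summary} shows the resulting picture for integral algebras. Its first two rows come from \cite{Tar55} and proposition \ref{P:basic}. The other two come from proposition \ref{P:basic} and theorems \ref{T:main}, \ref{T:infinitary} and \ref{T:analytic}.

\begin{figure}[ht]
\centering
{\small
\begin{tabular}{l|cccc}
 & closed under & closed under & axioms in & countable\\
representation & ultraproducts & ultraroots & some $L_{\infty\lambda}$ & members\\ \hline
arbitrary & yes & yes & yes & Borel\\
$1$-homogeneous & yes & yes & yes & Borel\\
$k$-homogeneous, $k\geq2$ & yes & no & no & $\Sigma^1_1$-complete\\
homogeneous & yes & no & no & $\Sigma^1_1$-complete
\end{tabular}}
\caption{Classes of integral relation algebras, by the kind of representation required}
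\label{F:summary}
\end{figure}

\end{document}
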